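\documentclass[10pt,leqno,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\r{\mathbb{R}}
\def\rn{\mathbb{R}^N}
\def\s{\mathbb{S}}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\o{\Omega}
\def\irn{\int_{\mathbb{R}^N}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cZ{\mathcal{Z}}
\def\dist{\mathrm{dist}}
\def\diam{\mathrm{diam}}
\def\wid{\mathrm{wid}}

\title{Configuration spaces and nodal solutions with any number of peaks\\ to a singularly perturbed Dirichlet problem}
\author{Claude}
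\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $-\eps^2\Delta u+u=f(u)$ in a bounded smooth domain, with Dirichlet boundary conditions. In the absence of symmetry, solutions with peaks of both signs were known to exist for up to six peaks. We show that any number of peaks occurs in every convex domain, for a class of nonlinearities that contains all subcritical powers, and that any number occurs in every domain if $f$ is generic. The proofs combine a finite dimensional reduction, the top cohomology of the ordered configuration space, an inequality for the width of a convex body, and a comparison of the tails of entire solutions.
\end{abstract}

\section{Introduction}

We look for sign-changing solutions to the singularly perturbed problem
\begin{equation}\label{eq:problem}
\begin{cases}
-\eps^2\Delta u+u=f(u) &\text{in }\o,\\
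u=0 &\text{on }\partial\o,
\end{cases}
\end{equation}
where $\eps>0$ is small, $\o\subset\rn$ is a bounded smooth domain and $N\geq2$. The model nonlinearity is $f(u)=|u|^{p-1}u$ with $1<p<2^*-1$, where $2^*$ is the critical Sobolev exponent. Problem \eqref{eq:problem} describes the standing waves of a nonlinear Schr\"odinger equation confined to $\o$, and it is a basic model for the formation of spikes.

For $\alpha\in(0,1)$, let $X_\alpha$ be the space of odd functions $f\in C^1(\r)\cap C^2(\r\smallsetminus\{0\})$ such that $f'(0)=0$ and $|t|^{1-\alpha}f''(t)\to0$ as $t\to0$. It is a Fr\'echet space with the seminorms $\sup_{0<|t|\leq j}|t|^{1-\alpha}|f''(t)|$, $j\in\mathbb{N}$. We assume the following.
\begin{itemize}
\item[$(f_1)$] $f\in X_\alpha$ for some $\alpha\in(0,1)$.
\item[$(f_2)$] The limit problem
\begin{equation}\label{eq:limit}
-\Delta u+u=f(u)\ \text{ in }\rn,\qquad u(x)\to0\ \text{ as }|x|\to\infty,
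\end{equation}
has a positive radial solution $w$, and the kernel of $-\Delta+1-f'(w)$ in $H^1(\rn)$ is spanned by the partial derivatives of $w$.
\end{itemize}
The model nonlinearity satisfies both assumptions, see \cite{kw,nt}. We write $F(t):=\int_0^tf$,
$$I(u):=\frac12\irn(|\nabla u|^2+u^2)-\irn F(u)\qquad\text{and}\qquad c:=I(w).$$
We say that \eqref{eq:problem} has \emph{$k$-peak solutions with signs $s_1,\ldots,s_k\in\{1,-1\}$} if for every small $\eps$ there are a solution $u_\eps$ and points $x_1^\eps,\ldots,x_k^\eps\in\o$ such that, as $\eps\to0$,
$$\sup_{x\in\o}\Big|u_\eps(x)-\sum_{i=1}^ks_i\,w\Big(\frac{x-x_i^\eps}{\eps}\Big)\Big|\to0,\qquad\frac{\dist(x_i^\eps,\partial\o)}{\eps}\to\infty,\qquad\frac{|x_i^\eps-x_j^\eps|}{\eps}\to\infty\ \text{ if }i\neq j.$$

The least energy solution has one peak \cite{nw}, and the least energy nodal solution has one peak of each sign \cite{now}. The number of two-peak nodal solutions was estimated in \cite{bw} by means of the configuration space of two points. In a general domain, D'Aprile and Pistoia \cite{dp1} obtained solutions with peaks of both signs, provided there are \emph{at most six} peaks. They obtained more peaks in axially symmetric domains and in balls \cite{dp1}, and, for a large even number of peaks, in domains having a plane of symmetry with strictly convex section \cite{dp2}.

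There is a reason for the number six. Peaks of equal sign attract each other, and peaks of opposite signs repel each other. So a peak surrounded by a regular hexagon of peaks of the other sign is, to leading order, in equilibrium at every scale. Such clusters destroy the compactness of min-max arguments. Larger balanced clusters give rise to actual solutions of \eqref{eq:limit}, see \cite{mpw,ampw}.

This leaves the question, discussed in \cite{dp2}, of whether \eqref{eq:problem} has nodal solutions with an arbitrary number of peaks when $\o$ has no symmetry. As far as we know, it has remained open for seven or more peaks, also in convex domains. We prove the following result.

\begin{theorem}\label{m:thm}
Let $f_0$ satisfy $(f_1)$ and $(f_2)$, for instance, $f_0(u)=|u|^{p-1}u$ with $1<p<2^*-1$.
\begin{itemize}
\item[$(i)$] If $\o$ is convex and $f=f_0$, then \eqref{eq:problem} has $k$-peak solutions with signs $s_i=(-1)^i$ for every $k\geq2$.
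\item[$(ii)$] For every $f$ in a residual subset of a neighborhood of $f_0$ in $X_\alpha$, the same is true in every bounded smooth domain $\o$.
\end{itemize}
\end{theorem}

One case is not settled here: a prescribed nonlinearity, such as a pure power, in a nonconvex domain. For it we prove the conclusion only under condition $(N_k)$ below, which does not involve $\o$. We do not know whether pure powers satisfy this condition.

Theorem~\ref{m:thm} follows at once from the next three results. The \emph{width} $\wid(K)$ of a compact convex set $K$ is the least distance between two parallel hyperplanes that enclose it. If $\o$ is convex, then so are the sets
$$\o_t:=\{x\in\overline\o:\dist(x,\partial\o)\geq t\}.$$
The function $t\mapsto\wid(\o_t)$ is continuous and nonincreasing, and it vanishes at the inradius of $\o$. So there is a unique $r_k>0$ such that
\begin{equation}\label{eq:rk}
\wid(\o_{r_k/2})=(k-1)\,r_k.
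\end{equation}

\begin{theorem}\label{thm:convex}
Assume $(f_1)$ and $(f_2)$, and let $\o$ be convex and $k\geq2$. Then \eqref{eq:problem} has $k$-peak solutions with signs $s_i=(-1)^i$ such that
$$I(u_\eps(\eps\,\cdot\,))=kc+e^{-(r_k+o(1))/\eps}.$$
Every accumulation point $(x_1,\ldots,x_k)$ of the peaks lies in $(\o_{r_k/2})^k$ and satisfies $|x_{i+1}-x_i|=r_k$, and $|x_j-x_i|\geq\sqrt3\,r_k$ if $|j-i|\geq2$. If $\o$ is strictly convex, the points $x_i$ lie on a chord of $\o_{r_k/2}$ that realizes its width.
\end{theorem}

For arbitrary domains we introduce a \emph{nonresonance condition}.
\begin{itemize}
\item[$(N_k)$] If $U_1,\ldots,U_j$ are solutions to \eqref{eq:limit} and $j<k$, then $I(U_1)+\cdots+I(U_j)\neq kc$.
\end{itemize}

\begin{theorem}\label{thm:general}
Let $1\leq n\leq m\leq(2N-1)n+1$ and $k:=m+n$. If $(f_1)$, $(f_2)$ and $(N_k)$ hold, then, in every bounded smooth domain, \eqref{eq:problem} has $k$-peak solutions with $m$ positive and $n$ negative peaks.
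\end{theorem}

As $f$ is odd, the roles of the two signs may be exchanged.

\begin{theorem}\label{thm:generic}
Let $f_0\in X_\alpha$ satisfy $(f_2)$. Then $f_0$ has a neighborhood $\cU$ in $X_\alpha$ in which $(f_2)$ holds, with $w=w_f$ depending continuously on $f$. The set of $f\in\cU$ that satisfy $(N_k)$ for all $k\geq2$ is residual in $\cU$.
\end{theorem}

We now outline the proofs. The starting point is an idea of Clapp, Salda\~na and Szulkin \cite{css}. For a competitive system whose $k$ components concentrate, they map configurations of $k$ points into a sublevel set of the energy and back. The sublevel set thereby inherits the topology of the ordered configuration space
$$F_k(\o):=\{(x_1,\ldots,x_k)\in\o^k:x_i\neq x_j\text{ if }i\neq j\},$$
which is nontrivial even if $\o$ is a ball. In their setting all peaks repel each other. In ours some of them attract, so we single out one cohomology class that the attraction cannot destroy.

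Let $\cT$ be a tree with vertices $1,\ldots,k$, whose edges join peaks of opposite signs. Recording the directions of the edges gives a map $\omega$ from configurations to $\Sigma:=(\s^{N-1})^{k-1}$. If $M$ denotes the reduced energy, we construct maps
\begin{equation}\label{eq:maps}
\Sigma\xrightarrow{\ \iota_\eps\ }\{M\leq kc+o(1)\}\xrightarrow{\ \omega\ }\Sigma
\end{equation}
whose composition is the identity. The top class of $\Sigma$ pulls back to a nonzero product of $k-1$ classes, the kind of product that gives the lower bound $k$ for the Lusternik-Schnirelman category of $F_k(\rn)$. Consequently, every deformation of $\iota_\eps$ meets every fiber of $\omega$. On a suitable fiber repulsion prevails and $M>kc$.

It remains to keep the deformation away from balanced clusters. In a general domain, $(N_k)$ creates a barrier that the flow cannot cross. This condition is generic because a cluster occupies less volume, at small heights, than the same peaks placed far apart. In a convex domain we first replace $M$ by a functional in which only consecutive peaks of a chain interact. We compute its min-max level, and show that at this level a balanced chain cannot fold. So the discarded interactions are negligible after all.

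Linking with collinear configurations of alternating signs has been used for point vortices in \cite{bpw,ku}. Our analysis of the limiting forces is related to the balanced stress graphs of \cite{bbk} for hard spheres, and arguments like that of Lemma~\ref{lem:fit} appear in the study of shortest billiard trajectories \cite{bb}. The reduction itself is classical, cf. \cite{gw,dp1}. We prove the version we need because it has to be uniform down to bounded distances in the variable $x/\eps$.

Section~\ref{sec:variational} contains the reduction and the expansion of the energy. Theorem~\ref{thm:general} is proved in Section~\ref{sec:cs}, Theorem~\ref{thm:convex} in Section~\ref{sec:convex}, and Theorem~\ref{thm:generic} in Section~\ref{sec:generic}.

\section{The variational problem}\label{sec:variational}

Set $A:=1+\max w$. All functions $u_P$ constructed below satisfy $|u_P|\leq A$. So, in Sections~\ref{sec:variational}--\ref{sec:convex}, we multiply $f$ by an even cut-off function that equals $1$ on $[-A,A]$ and assume that $f$ has compact support. Decreasing $\alpha$, we also assume that $2+2\alpha<2^*$. Then $f'$ is bounded and $\alpha$-H\"older continuous, $I$ is of class $C^2$ on $H^1(\rn)$, and
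\begin{equation}\label{eq:taylor}
|s|\,|f(s+t)-f(s)-f'(s)t|\leq C|s|^\alpha t^2\qquad\text{for all }s,t\in\r.
\end{equation}
To see this, use the bound on $f''$ if $|t|\leq|s|/2$, and the H\"older continuity of $f'$ otherwise.

It is well known, see \cite{gnn,bl}, that $w(r)r^{(N-1)/2}e^r$ has a positive limit and $w'(r)/w(r)\to-1$ as $r\to\infty$, and that the function $a(r):=\irn f(w(x))w(x-re_1)\,dx$ satisfies
\begin{equation}\label{eq:a}
\lim_{r\to\infty}\frac{a(r)}{w(r)}\in(0,\infty),\qquad\lim_{r\to\infty}\frac{a'(r)}{a(r)}=-1.
\end{equation}

Let $\eps\in(0,1]$ and $D:=\eps^{-1}\o$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the norm of $H^1(\rn)$, and $\Pi$ for the orthogonal projection onto the subspace $H:=H^1_0(D)$. After rescaling, the solutions to \eqref{eq:problem} are the critical points of $I$ on $H$. For $P\in D$ and $x\in\rn$ we set
\begin{align*}
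&w_P:=w(\,\cdot-P),\qquad v_P:=\Pi w_P,\qquad\vp_P:=w_P-v_P,\qquad b(P):=\|\vp_P\|^2,\\
&d(P):=\dist(P,\partial D),\qquad\varrho(x,P):=\min_{z\notin D}\big(|x-z|+|z-P|\big).
\end{align*}
Constants never depend on $\eps$ or on the points. We write $X\lesssim e^{-t}$ if $|X|\leq C_\eta e^{-(1-\eta)t}$ for every $\eta>0$, and $X\gtrsim e^{-t}$ if $X\geq C_\eta^{-1}e^{-(1+\eta)t}$ for every $\eta>0$. The exterior unit normal is denoted by $\nu$.

\begin{lemma}\label{lem:boundary}
If $d:=d(P)$ is large enough, then
\begin{itemize}
\item[$(i)$] $0\leq\vp_P(x)\leq Ce^{-|x-P|}$ and $\vp_P(x)\lesssim e^{-\varrho(x,P)}$ in $\rn$, and $|\partial_\nu v_P(z)|\leq Ce^{-|z-P|}$ on $\partial D$;
\item[$(ii)$] $b(P)\lesssim e^{-2d}$ and $b(P)\gtrsim e^{-2d}$;
\item[$(iii)$] $\nabla b(P)=\int_{\partial D}(\partial_\nu v_P)^2\,\nu$ and $\int_{\partial D}(\partial_\nu v_P)^2\gtrsim e^{-2d}$.
\end{itemize}
\end{lemma}

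\begin{proof}
$(i)$: We have $-\Delta\vp_P+\vp_P=0$ in $D$ and $\vp_P=w_P$ outside $D$, and $e^{-|x-P|}$ is a supersolution. The first bound follows from the maximum principle. The third one follows from elliptic estimates at the boundary, which are uniform in $\eps$. In the sense of distributions,
$$-\Delta\vp_P+\vp_P=f(w_P)\mathbf 1_{\rn\smallsetminus D}-(\partial_\nu v_P)\,\delta_{\partial D}\qquad\text{in }\rn.$$
Convolving with the fundamental solution of $-\Delta+1$ gives the second bound, because the area of $\partial D$ in a ball of radius $t\geq1$ is at most $Ct^N$.

$(ii)$: We have $b(P)=\langle w_P,\vp_P\rangle=\irn f(w_P)\vp_P$ and $\varrho(x,P)\geq2d-|x-P|$. This gives the upper bound. The complement of $D$ contains a ball of fixed radius at distance $d$ from $P$, and $\vp_P=w_P$ there. This gives the lower bound.

$(iii)$: Since $b(P)=\|w\|^2-\|v_P\|^2$ and $-\Delta v_P+v_P=f(w_P)$ in $D$,
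$$\nabla b(P)=2\int_Dv_P\nabla(f(w_P))=-2\int_D(-\Delta v_P+v_P)\nabla v_P=\int_{\partial D}(\partial_\nu v_P)^2\,\nu.$$
By Green's formula, $b(P)=-\int_{\partial D}w_P\,\partial_\nu v_P+\int_{\rn\smallsetminus D}f(w_P)w_P$. The last integral is $\lesssim e^{-(2+\alpha)d}$, and $\int_{\partial D}w_P^2\lesssim e^{-2d}$. So the remaining claim follows from $(ii)$ and the Cauchy-Schwarz inequality.
\end{proof}

From now on $P=(P_1,\ldots,P_k)\in D^k$, the signs $s_1,\ldots,s_k$ are fixed, and
$$\ell=\ell(P):=\min\{|P_i-P_j|,\ 2d(P_i):i\neq j\}\leq\eps^{-1}\diam\,\o.$$
We abbreviate $w_i:=w_{P_i}$ and $\vp_i:=\vp_{P_i}$, and set $W:=\sum_is_iw_i$.

\begin{lemma}\label{lem:cross}
There is $\gamma_0>0$, depending only on $\o$, such that $\varrho(P_i,P_j)\geq(1+\gamma_0)\ell$ if $i\neq j$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence along which $|P_i-z|+|z-P_j|\leq(1+o(1))\ell$ with $z\notin D$. Translate $z$ to the origin and rescale by $1/\ell$. The open balls of radius $1/2$ around $P_i$ and $P_j$ are disjoint and lie in the rescaled domain. As $\eps\ell\leq\diam\,\o$, the complement of this domain contains an open ball of fixed radius whose closure contains the origin. In the limit we obtain three pairwise disjoint open balls whose closures have a point in common. This is impossible.
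\end{proof}

\begin{proposition}\label{prop:reduction}
There are $L_0,\gamma,C>0$ and, for each $\eps\in(0,1]$, a $C^1$-map $P\mapsto u_P\in H$ on $\{\ell>L_0\}$ such that $M(P):=I(u_P)$ has the following properties.
\begin{itemize}
\item[$(i)$] $\|u_P-W\|+\|u_P-W\|_\infty\leq Ce^{-\ell/3}$ and $|u_P|\leq A$.
\item[$(ii)$] $\|I'(u_P)\|_{H^*}\leq C|\nabla M(P)|$. In particular, critical points of $M$ yield solutions to \eqref{eq:problem}.
\item[$(iii)$] The expansion
$$M(P)=kc+\frac12\sum_{i}b(P_i)-\sum_{i<j}s_is_j\,a(|P_i-P_j|)+\Theta(P)$$
holds with $|\Theta|+|\nabla\Theta|\leq Ce^{-(1+\gamma)\ell}$.
\end{itemize}
\end{proposition}

\begin{proof}
Set $U:=\Pi W$, $\vp:=W-U$, $g:=\sum_is_if(w_i)$ and $q_i:=U-s_iw_i$. The balls $B_i:=B_{\ell/2}(P_i)$ are disjoint and lie in $D$. By Lemma~\ref{lem:boundary},
\begin{equation}\label{eq:q}
|q_i(x)|\lesssim e^{-(\ell-|x-P_i|)}\ \text{ in }B_i,\qquad|U|+|q_i|\leq C\sum_je^{-|x-P_j|}\ \text{ in }\rn.
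\end{equation}
In $B_i$ we have $|f(U)-g|\leq C(w_i+|q_i|)^\alpha|q_i|+C\sum_{j\neq i}w_j^{1+\alpha}$, and outside the balls we estimate $f(U)$ and $g$ separately. Thus, $R:=f(U)-g$ satisfies
\begin{equation}\label{eq:R}
\|R\|_{L^2(\rn)}+\|R\|_\infty\lesssim e^{-(1+\alpha)\ell/2}.
\end{equation}
We call a quantity \emph{negligible} if it is $\lesssim e^{-(1+\alpha/2)\ell}$. By \eqref{eq:q}, and because $|x-P_i|+|x-P_j|\geq\ell$ for $x\notin B_i$ and every $j$, the integrals
\begin{equation}\label{eq:negligible}
\int_{B_i}(w_i+|q_i|)^\alpha q_i^2\qquad\text{and}\qquad\int_{\rn\smallsetminus B_i}e^{-(1+\alpha)|x-P_i|-|x-P_j|}\,dx
\end{equation}
are negligible.

\emph{Step 1: the reduction.} Let $Y_{il}:=\partial w_i/\partial P_{il}$ and $Z_{il}:=\Pi Y_{il}$, where $l=1,\ldots,N$. For large $\ell$, the Gram matrix of the $Z_{il}$ is close to a positive multiple of the identity. Let $H^\perp$ be their orthogonal complement in $H$.

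We claim that $I''(U)$ is uniformly invertible on $H^\perp$ for large $\ell$. If not, there is a sequence with $\ell\to\infty$ and $\psi\in H^\perp$, $\|\psi\|=1$, such that $I''(U)\psi\to0$ in $(H^\perp)^*$. As $I''(U)Z_{il}\to0$ in $H^*$, we get that $I''(U)\psi\to0$ in $H^*$. Every weak limit of $\psi(\,\cdot+P_i)$ belongs to the kernel in $(f_2)$ and is orthogonal to it, so it vanishes. Hence $\int f'(U)\psi^2\to0$ and $I''(U)[\psi,\psi]\to1$, a contradiction.

Since $I'(U)v=-\int Rv$ for $v\in H$, the contraction principle and the implicit function theorem give a unique small $\psi\in H^\perp$ and numbers $c_{il}$, of class $C^1$ in $P$, such that $u=u_P:=U+\psi$ satisfies
\begin{equation}\label{eq:psi}
I'(u)=\sum_{i,l}c_{il}\langle Z_{il},\cdot\,\rangle\ \text{ on }H,\qquad\|\psi\|+\sum_{i,l}|c_{il}|\leq C\|R\|_{L^2}.
\end{equation}
As $f$ is Lipschitz continuous, elliptic estimates give $\|\psi\|_\infty\lesssim e^{-(1+\alpha)\ell/2}$. Together with Lemma~\ref{lem:boundary}, this proves $(i)$.

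Differentiating $\langle Z_{jm},\psi\rangle=0$ we see that $\langle Z_{jm},\partial\psi/\partial P_{il}\rangle=O(\|\psi\|)$. Therefore,
\begin{equation}\label{eq:dM}
\frac{\partial M}{\partial P_{il}}=s_i\,I'(u)Z_{il}+O\Big(\|\psi\|\sum_{j,m}|c_{jm}|\Big).
\end{equation}
Inserting \eqref{eq:psi} we get $\sum|c_{il}|\leq C|\nabla M|$ for large $\ell$. This proves $(ii)$.

\emph{Step 2: the energy.} Put $S:=\sum_{i<j}s_is_j\langle w_i,w_j\rangle$ and note that $\langle w_i,w_j\rangle=a(|P_i-P_j|)$. By \eqref{eq:R} and \eqref{eq:psi}, $M-I(U)=O(\|R\|_{L^2}^2)$ is negligible. We expand $F(s_iw_i+q_i)$ to first order in $B_i$ and use \eqref{eq:q} and \eqref{eq:negligible}. Up to negligible terms,
$$\irn F(U)=k\irn F(w)+\sum_is_i\irn f(w_i)q_i=k\irn F(w)+2S-\|\vp\|^2.$$
As $\|U\|^2=k\|w\|^2+2S-\|\vp\|^2$, it follows that $M-(kc-S+\frac12\|\vp\|^2)$ is negligible.

\emph{Step 3: the gradient.} Write $Y:=Y_{il}$ and $Z:=Z_{il}$. Then $|Y|\leq Cw_i$, and the maximum principle gives $|Y-Z|\leq C\vp_i$. We have $\langle u,Z\rangle=\langle u,Y\rangle=\int f'(w_i)Yu$ and, by symmetry, $\int f(w_i)Y=\int f'(w_i)w_iY=0$. Hence,
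$$I'(u)Z=-\irn QY+\irn f(u)(Y-Z),\qquad Q:=f(u)-s_if(w_i)-f'(w_i)(q_i+\psi).$$
By \eqref{eq:taylor}, $\int_{B_i}|QY|\leq C\int_{B_i}w_i^\alpha(q_i^2+\psi^2)$, which is negligible. Outside $B_i$ we write
$$Q=(f(u)-g)+\sum_{j\neq i}s_jf(w_j)-f'(w_i)(q_i+\psi).$$
Note that $\|f(u)-g\|_{L^2}\lesssim e^{-(1+\alpha)\ell/2}$, while $\|Y\|_{L^2(\rn\smallsetminus B_i)}$ and $\|Y-Z\|_{L^2}$ are $\lesssim e^{-\ell/2}$. Using \eqref{eq:negligible} once more we obtain, up to negligible terms,
$$I'(u)Z=-\sum_{j\neq i}s_j\irn f(w_j)Y+\irn g\,(Y-Z)=-\sum_{j\neq i}s_j\langle w_j,Y\rangle+\langle\vp,Y\rangle.$$
The right-hand side, multiplied by $s_i$, is the derivative of $-S+\frac12\|\vp\|^2$ with respect to $P_{il}$. The error term in \eqref{eq:dM} is negligible too.

Finally, $\|\vp\|^2=\sum_ib(P_i)+\sum_{i\neq j}s_is_j\langle\vp_i,\vp_j\rangle$ and $\langle\vp_i,\vp_j\rangle=\int f(w_i)\vp_j$. Since $\varrho(x,P_j)\geq\varrho(P_i,P_j)-|x-P_i|$, Lemma~\ref{lem:boundary} shows that this integral and its gradient in $P_i$ are $\lesssim e^{-\varrho(P_i,P_j)}$. By symmetry, so is its gradient in $P_j$. Lemma~\ref{lem:cross} now yields $(iii)$ for any $\gamma<\min\{\alpha/2,\gamma_0\}$.
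\end{proof}

\section{The effect of the configuration space}\label{sec:cs}

Let $\cT$ be a tree with vertices $1,\ldots,k$ and oriented edges $(i_1,j_1),\ldots,(i_{k-1},j_{k-1})$. Recall that $\Sigma=(\s^{N-1})^{k-1}$. Whenever $P_{i_e}\neq P_{j_e}$ for every $e$, we define
$$\omega(P):=\Big(\frac{P_{j_e}-P_{i_e}}{|P_{j_e}-P_{i_e}|}\Big)_{e=1,\ldots,k-1}\in\Sigma.$$
As $\Sigma$ is a closed connected orientable manifold, we have that
\begin{equation}\label{eq:onto}
\text{every map $\Sigma\to\Sigma$ that is homotopic to the identity is surjective.}
\end{equation}
In this section $m$, $n$ and $k$ are as in Theorem~\ref{thm:general}, and $m$ of the signs $s_i$ are positive.

\begin{lemma}\label{lem:tree}
There are a tree $\cT$, a point $\theta^*\in\Sigma$ and $L_1\geq L_0$ such that
$$M(P)\geq kc+e^{-2\ell(P)}\qquad\text{if }\ \ell(P)>L_1\ \text{ and }\ \omega(P)=\theta^*.$$
\end{lemma}

\begin{proof}
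We draw $\cT$ in $\mathbb{Z}^N$. Place the negative vertices at $2e_1,4e_1,\ldots,2ne_1$, and $n-1$ positive vertices at the lattice points between them, and join consecutive ones. The negative vertices have $(2N-2)n+2\geq m-n+1$ unoccupied lattice neighbors. Place the remaining positive vertices at some of these, and join each to its negative neighbor. Let $\theta^*$ consist of the directions of the edges in this drawing.

Suppose that $\omega(P)=\theta^*$. All edges of $P$ have length at least $\ell$. The path joining two vertices of the same sign either consists of two perpendicular edges, or contains two or more edges parallel to one axis, with all its edges parallel to that axis traversed in the same direction. So such vertices are at distance at least $\sqrt2\,\ell$. Hence the minimum defining $\ell$ is attained by a pair of opposite signs or by some $2d(P_i)$. By \eqref{eq:a} and Lemma~\ref{lem:boundary}, the sum of the positive terms in the expansion of $M-kc$ is $\gtrsim e^{-\ell}$. The other terms are $\lesssim e^{-\sqrt2\ell}$ or $O(e^{-(1+\gamma)\ell})$.
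\end{proof}

The next lemma is the only place where $(N_k)$ is used.

\begin{lemma}\label{lem:barrier}
Assume $(N_k)$. For every large enough $L$ there is $\delta>0$ such that, for $\eps$ small enough,
$$|\nabla M(P)|\geq\delta\qquad\text{if }\ L+1\leq\ell(P)\leq L+2\ \text{ and }\ |M(P)-kc|\leq\delta.$$
\end{lemma}

\begin{proof}
Arguing by contradiction, we take $\eps_h\to0$ and $P^h$ with $\ell(P^h)\in[L+1,L+2]$, $M(P^h)\to kc$ and $\nabla M(P^h)\to0$. Then $u_h:=u_{P^h}$ is bounded in $H^1(\rn)$, and $\|I'(u_h)\|_{H^*}\to0$ by Proposition~\ref{prop:reduction}. Passing to a subsequence, we divide the points $P_i^h$ into $j$ groups, so that distances within a group are bounded and distances between groups diverge.

We translate a point of one group to the origin. The domains converge to $\rn$ or to a half-space. The functions $u_h$ converge weakly to a finite energy solution of $-\Delta u+u=f(u)$ in the limit domain, with zero boundary values. If $L$ is large, this solution is nontrivial and bounded by $A$, by Proposition~\ref{prop:reduction}$(i)$. A half-space admits no such solution \cite{el}. Indeed, testing the equation with the derivative in the normal direction shows that the normal derivative vanishes on the boundary, and unique continuation applies.

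So $d(P_i^h)\to\infty$ for all $i$, and the limits $U_1,\ldots,U_j$ solve \eqref{eq:limit}. By Rellich's theorem and the equation, the convergence is strong in $H^1_{\mathrm{loc}}(\rn)$. As $\ell(P^h)$ is bounded, some group has more than one point, that is, $j<k$.

Let $\zeta$ be a cut-off function that vanishes within distance $t$ of the points $P_i^h$, equals $1$ beyond distance $2t$, and satisfies $|\nabla\zeta|\leq C/t$. For large $L$ and $t$, Proposition~\ref{prop:reduction}$(i)$ gives $|f(u_h)|\leq\frac12|u_h|$ on its support. Testing $I'(u_h)$ with $\zeta^2u_h$ we obtain $\|\zeta u_h\|^2\leq Ct^{-2}+o(1)$. Thus no energy is lost in the limit, and
$$kc=\lim_{h\to\infty}I(u_h)=I(U_1)+\cdots+I(U_j).$$
This contradicts $(N_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\cT$, $\theta^*$ and $L_1$ be as in Lemma~\ref{lem:tree}. Fix a large $L\geq L_1$, let $\delta$ be as in Lemma~\ref{lem:barrier}, and set $\cO:=\{P\in D^k:\ell(P)>L\}$.

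Choose a ball $B_\rho(x_0)\subset\o$. For $\theta\in\Sigma$, let $x(\theta)$ be the configuration whose first point is $x_0$ and whose $e$-th edge is the vector $3^{-e}\rho\,\theta_e$. Each of these lengths exceeds the sum of the smaller ones, so $x(\theta)\in F_k(B_{\rho/2}(x_0))$. For small $\eps$, the map $\iota_\eps(\theta):=x(\theta)/\eps$ takes values in $\{\ell>L+2\}$ and satisfies $\omega\circ\iota_\eps=\mathrm{id}_\Sigma$. Moreover, by Proposition~\ref{prop:reduction},
$$\eta_\eps:=\max_\Sigma M\circ\iota_\eps-kc\to0\qquad\text{as }\eps\to0.$$
These are the maps \eqref{eq:maps}. Set $\kappa_\eps:=\frac12e^{-2\,\diam\,\o/\eps}$ and take $\eps$ so small that $\eta_\eps<\delta/4$. We claim that $M$ has a critical point in the compact set
$$\cK:=\{P\in\cO:\ell(P)\geq L+1,\ \ \kappa_\eps\leq M(P)-kc\leq\eta_\eps\}.$$

Assume that it has none. Then there is a smooth vector field $V$ with compact support in $\cO$ such that $|V|\leq1$ and $\nabla M\cdot V\leq0$ in $\cO$, and $\nabla M\cdot V\leq-\frac12|\nabla M|$ in $\cK$. Let $\sigma_t$ be its flow, and consider a trajectory that starts in $\iota_\eps(\Sigma)$. As long as $M\geq kc+\kappa_\eps$, it cannot reach $\{\ell=L+1\}$. Indeed, $\ell$ is $2$-Lipschitz, so passing from $\ell=L+2$ to $\ell=L+1$ takes time at least $1/2$, during which $M$ would decrease by at least $\delta/4>\eta_\eps$.

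As $|\nabla M|$ is bounded away from zero on $\cK$, there is $T>0$ such that $M\circ\sigma_T\circ\iota_\eps\leq kc+\kappa_\eps$ on $\Sigma$. By \eqref{eq:onto}, the map $\omega\circ\sigma_T\circ\iota_\eps$ takes the value $\theta^*$. At the corresponding configuration, Lemma~\ref{lem:tree} gives $M\geq kc+2\kappa_\eps$. This contradiction proves the claim.

We have shown that, for every large $L$ and all $\eps<\eps(L)$, $M$ has a critical point with $\ell>L$. So we may choose critical points $P^\eps$ with $\ell(P^\eps)\to\infty$ as $\eps\to0$. By Proposition~\ref{prop:reduction}, the functions $u_\eps(x):=u_{P^\eps}(x/\eps)$ are the desired solutions.
\end{proof}

\begin{remark}
\emph{The proof needs Lemma~\ref{lem:barrier} only for a sequence of values $L\to\infty$. So the conclusion of Theorem~\ref{thm:general} can fail for a given $f$ only if $(N_k)$ is violated at every large scale: for each large $L$, by solutions that together consist of $k$ peaks with minimal distance in $[L+1,L+2]$.}
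\end{remark}

\section{Chains of peaks in a convex domain}\label{sec:convex}

In this section $\o$ is convex, $s_i=(-1)^i$, and $\cT$ is the path with edges $(i,i+1)$. We write $r:=r_k$ and $K:=\o_{r/2}$. By \eqref{eq:rk}, $K$ has width $(k-1)r$, so it has nonempty interior. Let $h(\xi):=\max_{x\in K}\xi\cdot x$ be its support function.

Suppose that $\xi_1,\ldots,\xi_k\in\rn$ add up to zero, and put $\xi_J:=\sum_{i\in J}\xi_i$. As $h$ is subadditive,
\begin{equation}\label{eq:width}
\sum_{i=1}^kh(\xi_i)\geq h(\xi_J)+h(-\xi_J)\geq(k-1)\,r\,|\xi_J|\qquad\text{for every }J\subset\{1,\ldots,k\}.
\end{equation}
Summation by parts gives, for any points $x_1,\ldots,x_k$,
\begin{equation}\label{eq:parts}
\sum_{i=1}^k\xi_i\cdot x_i=\sum_{i=1}^{k-1}(\xi_{i+1}+\cdots+\xi_k)\cdot(x_{i+1}-x_i).
\end{equation}
We use these two facts twice: to locate the min-max level, and to show that chains at this level do not fold.

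\begin{lemma}\label{lem:fit}
For every $r'\in(0,r)$ there is a continuous map $x:\Sigma\to(\o_{r'/2})^k$ such that $x_{i+1}(\theta)-x_i(\theta)=r\theta_i$ for $i=1,\ldots,k-1$.
\end{lemma}

\begin{proof}
Fix $\theta\in\Sigma$ and set $y_i:=r(\theta_1+\cdots+\theta_{i-1})$. We claim that some $y\in\rn$ satisfies $y+y_i\in K$ for all $i$. Otherwise, a hyperplane strictly separates the affine subspace $\{(y+y_1,\ldots,y+y_k):y\in\rn\}$ from $K^k$. That is, there are $\xi_i$ with $\sum\xi_i=0$ and $\sum\xi_i\cdot y_i>\sum h(\xi_i)$. But \eqref{eq:parts} and \eqref{eq:width} give
$$\sum_i\xi_i\cdot y_i\leq(k-1)\,r\max_i|\xi_{i+1}+\cdots+\xi_k|\leq\sum_ih(\xi_i).$$
This proves the claim. Since $K$ lies in the interior of $\o_{r'/2}$, the same $y$ places the chain in $\o_{r'/2}$ for all nearby $\theta$. The set of admissible translations is convex, so a partition of unity gives a continuous choice.
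\end{proof}

We now discard the interactions between nonconsecutive peaks. Set
$$\lambda(P):=\min_i\{|P_{i+1}-P_i|,\ 2d(P_i)\},\qquad\cP(P):=\frac12\sum_{i=1}^kb(P_i)+\sum_{i=1}^{k-1}a(|P_{i+1}-P_i|).$$
By \eqref{eq:a} and Lemma~\ref{lem:boundary}, $\cP=e^{-(1+o(1))\lambda}$ as $\lambda\to\infty$, uniformly in $\eps$. Fix $\delta\in(0,\frac15)$ such that $(1+\gamma)(1-\delta)\geq1+\delta$, and let
$$\cO:=\{P\in D^k:\eps\lambda(P)>(1-\delta)r\}.$$
Choose a smooth function $\chi_0:\r\to[0,1]$ that vanishes on $(-\infty,\frac65]$ and equals $1$ on $[\frac32,\infty)$. On $\cO$ we define
$$\chi(P):=\prod_{j-i\geq2}\chi_0\Big(\frac{\eps|P_i-P_j|}{r}\Big),\qquad\cE:=\cP+\chi\,(M-kc-\cP).$$
On the support of $\chi$ we have $\eps\ell>(1-\delta)r$, and nonconsecutive points are at distance at least $6r/(5\eps)$. So, for small $\eps$, $\cE$ is well defined and of class $C^1$, and Proposition~\ref{prop:reduction} gives
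\begin{equation}\label{eq:close}
|\cE-\cP|+|\nabla\cE-\nabla\cP|\leq Ce^{-(1+\delta)r/\eps}\qquad\text{in }\cO.
\end{equation}

\begin{proposition}\label{prop:minmax}
For small $\eps$, $\cE$ has a critical point $P^\eps\in\cO$ such that $\cE(P^\eps)=e^{-(r+o(1))/\eps}$ and $\eps\lambda(P^\eps)\to r$ as $\eps\to0$.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,\delta r/4)$ and let $\eps$ be small. Take $x$ as in Lemma~\ref{lem:fit} with $r'=r-\eta/2$, and set $\iota_\eps:=x/\eps$. Then $\iota_\eps(\Sigma)\subset\cO$, $\omega\circ\iota_\eps=\mathrm{id}_\Sigma$, and $\cE\circ\iota_\eps\leq e^{-(r-\eta)/\eps}$ by \eqref{eq:close}. The sublevel set $\{\cE\leq e^{-(r-\eta)/\eps}\}$ is a compact subset of $\cO$.

Let $\vartheta\in\s^{N-1}$ be a direction in which the width of $K$ is attained. If $\omega(P)=(\vartheta,\ldots,\vartheta)$, then $\eps\lambda(P)\leq r$. Otherwise the points $\eps P_i$ would lie in $K$ and satisfy $\eps(P_k-P_1)\cdot\vartheta>(k-1)r=\wid(K)$. Hence $\cE\geq e^{-(r+\eta)/\eps}$ on this fiber of $\omega$.

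By \eqref{eq:onto}, $\iota_\eps$ cannot be deformed within $\cO$ into $\{\cE\leq e^{-(r+2\eta)/\eps}\}$. So the deformation lemma yields a critical value in $[e^{-(r+2\eta)/\eps},e^{-(r-\eta)/\eps}]$. As $\eta$ is arbitrary, the first assertion follows. The second one then follows from \eqref{eq:close}.
\end{proof}

\begin{proposition}\label{prop:nofold}
Let $(x_1,\ldots,x_k)$ be an accumulation point of $\eps P^\eps$ as $\eps\to0$. Then $x_i\in K$ and $x_{i+1}-x_i=r\theta_i$, where $\theta_1,\ldots,\theta_{k-1}$ are unit vectors such that
$$\theta_i\cdot\theta_j\geq\tfrac12\qquad\text{for all }i,j.$$
If $\o$ is strictly convex, then all $\theta_i$ coincide and the chord $[x_1,x_k]$ realizes the width of $K$.
\end{proposition}

\begin{proof}
We argue along a subsequence. Since $\eps\lambda(P^\eps)\to r$, we have that $x_i\in K$ and $|x_{i+1}-x_i|\geq r$. Let $\theta^\eps:=\omega(P^\eps)\to\theta$. Set $t_i^\eps:=-a'(|P^\eps_{i+1}-P^\eps_i|)>0$ for $1\leq i<k$, and $t_0^\eps:=t_k^\eps:=0$. Let $\mu_i^\eps$ be the measure on $\partial\o$ obtained from $\frac12(\partial_\nu v_{P_i^\eps})^2\,dS$ by the dilation $z\mapsto\eps z$. By Lemma~\ref{lem:boundary}$(iii)$ and \eqref{eq:close}, the equation $\nabla\cE(P^\eps)=0$ reads
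$$\int_{\partial\o}\nu\,d\mu_i^\eps=t_{i-1}^\eps\theta^\eps_{i-1}-t_i^\eps\theta_i^\eps+O(e^{-(1+\delta)r/\eps}),\qquad i=1,\ldots,k.$$
Let $T_\eps:=\sum_it_i^\eps+\sum_i\mu_i^\eps(\partial\o)$. By \eqref{eq:a} and Lemma~\ref{lem:boundary}$(iii)$, $T_\eps\geq e^{-(r+o(1))/\eps}$. We divide by $T_\eps$ and pass to the limit. This gives numbers $t_i\geq0$ and measures $\mu_i\geq0$, not all zero, such that
\begin{equation}\label{eq:balance}
\xi_i:=\int_{\partial\o}\nu\,d\mu_i=t_{i-1}\theta_{i-1}-t_i\theta_i.
\end{equation}
Moreover, $t_i=0$ unless $|x_{i+1}-x_i|=r$. By Lemma~\ref{lem:boundary}$(i)$, $\mu_i$ is supported in $\{z\in\partial\o:|z-x_i|=r/2\}$.

For such a point $z$ we have $z=x_i+\frac r2\nu(z)$. Since $\o$ is convex, $K$ lies in the half-space $\{y:(y-x_i)\cdot\nu(z)\leq0\}$. Therefore $h(\xi_i)=\xi_i\cdot x_i$. As $K$ has an interior point, it also follows that $\xi_i\neq0$ whenever $\mu_i\neq0$. So, by \eqref{eq:balance}, not all $t_i$ vanish.

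From \eqref{eq:balance} we get $\sum_i\xi_i=0$ and $\xi_{i+1}+\cdots+\xi_k=t_i\theta_i$. Thus \eqref{eq:parts} and \eqref{eq:width} yield
\begin{equation}\label{eq:key}
r\sum_{i=1}^{k-1}t_i=\sum_{i=1}^kh(\xi_i)\geq(k-1)\,r\,|\xi_J|\qquad\text{for every }J\subset\{1,\ldots,k\}.
\end{equation}
Taking $J=\{j+1,\ldots,k\}$ we see that no $t_j$ exceeds the mean of the $t_i$. So they are all equal to some $t>0$, and $|x_{i+1}-x_i|=r$ for every $i$. Taking $J=\{i+1,\ldots,j\}$ with $1\leq i<j<k$, we get $t|\theta_i-\theta_j|\leq t$, that is, $\theta_i\cdot\theta_j\geq\frac12$.

If $\o$ is strictly convex, then so is $K$. For $J=\{2,\ldots,k\}$ equality holds in \eqref{eq:key}, hence also throughout \eqref{eq:width}, so $h(\xi_J)=\sum_{i\geq2}h(\xi_i)$. A point of $K$ that maximizes $\xi_J\cdot y$ must then maximize $\xi_i\cdot y$ for every $i\geq2$. By strict convexity, it equals $x_i$ whenever $i\geq2$ and $\xi_i\neq0$. The points $x_i$ are distinct, because $\theta_i\cdot\theta_1>0$ for all $i$, and $\xi_k\neq0$. Hence $\xi_i=0$ for $1<i<k$, and all $\theta_i$ coincide. The chord $[x_1,x_k]$ has length $\wid(K)$ and, by \eqref{eq:balance}, it is normal to $K$ at both ends.
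\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $P^\eps$ be as in Proposition~\ref{prop:minmax}. By Proposition~\ref{prop:nofold}, every accumulation point of $\eps P^\eps$ satisfies
$$|x_j-x_i|^2=r^2|\theta_i+\cdots+\theta_{j-1}|^2\geq3r^2\qquad\text{if }j-i\geq2.$$
As $\sqrt3>\frac32$, we have that $\chi\equiv1$ near $P^\eps$ for all small $\eps$. So $\cE=M-kc$ near $P^\eps$, and $P^\eps$ is a critical point of $M$ with $\eps\ell(P^\eps)\to r$. Proposition~\ref{prop:reduction} shows that $u_\eps(x):=u_{P^\eps}(x/\eps)$ solves \eqref{eq:problem} and has the stated properties.
\end{proof}

\section{The genericity of nonresonance}\label{sec:generic}

In this section $f$ is not truncated. We write $I_f$ for the energy and set $c(f):=I_f(w_f)$.

Let us first define $\cU$. By $(f_2)$, the linearization of \eqref{eq:limit} at $w_{f_0}$ is invertible on radial functions that vanish at infinity. So the implicit function theorem gives radial solutions $w_f$ for $f$ in an open neighborhood $\cU$ of $f_0$. We shrink $\cU$ if necessary. Then $w_f$ is positive on a large ball by continuity, and outside of it by the maximum principle. The kernel of its linearization has dimension at most $N$ and contains the partial derivatives of $w_f$, so $(f_2)$ holds. The exponential decay of $w_f$ is locally uniform in $f$, so $c(f)$ is continuous.

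Given $k\geq2$, fix $\beta\in(0,1)$ such that $(k-1)\beta^{-N}<k$. For $B\in\mathbb{N}$, let $\cZ_{k,B}$ be the set of $f\in\cU$ for which \eqref{eq:limit} has solutions $U_1,\ldots,U_{k-1}$, possibly trivial, that satisfy
\begin{equation}\label{eq:resonance}
|U_i(x)|\leq Be^{-\beta|x|}\ \text{ for all }i\text{ and }x,\qquad\sum_{i=1}^{k-1}I_f(U_i)=k\,c(f).
\end{equation}

\begin{lemma}\label{lem:nowhere}
$\cZ_{k,B}$ is closed in $\cU$ and has empty interior.
\end{lemma}

\begin{proof}
The bound in \eqref{eq:resonance} and elliptic estimates give a similar bound for $\nabla U_i$, and compactness in $C^1_{\mathrm{loc}}(\rn)$. So we may pass to the limit in \eqref{eq:limit} and \eqref{eq:resonance}. This shows that $\cZ_{k,B}$ is closed.

Assume it has an interior point $f$. Smooth functions are dense in $X_\alpha$, so we may take $f\in C^\infty(\r)$. For $\tau>0$, let $G:\r\to[0,1]$ be a smooth even function that vanishes on $[-\tau,\tau]$ and equals $1$ outside $[-2\tau,2\tau]$. If the $U_i$ satisfy the bound in \eqref{eq:resonance}, then, as $\tau\to0$,
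$$\sum_{i=1}^{k-1}\irn G(U_i)\leq(k-1)|B_1|\Big(\frac1\beta\log\frac B\tau\Big)^N,\qquad\text{whereas}\qquad\irn G(w_f)\geq|B_1|\Big((1-o(1))\log\frac1\tau\Big)^N.$$
Here $|B_1|$ is the volume of the unit ball. Set $f_t:=f+tG'$. By the choice of $\beta$, we may fix $\tau$, and then $t_0>0$, so that for $|t|<t_0$ we have $f_t\in\cZ_{k,B}$ and
\begin{equation}\label{eq:tails}
\sum_{i=1}^{k-1}\irn G(U_i)<k\irn G(w_{f_t})
\end{equation}
for all $U_i$ that satisfy the bound in \eqref{eq:resonance}.

Fix an integer $s>N/2$. On $H^{s+2}(\rn)^{k-1}\times(-t_0,t_0)$ we consider the smooth function
$$\Psi(\mathbf U,t):=\sum_{i=1}^{k-1}I_{f_t}(U_i)-k\,c(f_t),\qquad\mathbf U=(U_1,\ldots,U_{k-1}).$$
Let $S$ be the set of pairs $(\mathbf U,t)$ such that the $U_i$ solve \eqref{eq:limit} and satisfy \eqref{eq:resonance} for the nonlinearity $f_t$. By assumption, every $t\in(-t_0,t_0)$ occurs in $S$. At the points of $S$ we have $\Psi=0$, $\partial_{\mathbf U}\Psi=0$ and, by \eqref{eq:tails},
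$$\partial_t\Psi=k\irn G(w_{f_t})-\sum_{i=1}^{k-1}\irn G(U_i)>0.$$

The operators $-\Delta+1-f_t'(U_i):H^{s+2}(\rn)\to H^s(\rn)$ are Fredholm. So, near any point of $S$, the Lyapunov-Schmidt procedure provides a smooth map $(y,t)\mapsto(\mathbf U(y,t),t)$, with $y$ in an open subset of a Euclidean space, whose image contains all nearby points of $S$. At these points, $\widetilde\Psi(y,t):=\Psi(\mathbf U(y,t),t)$ satisfies $\widetilde\Psi=0$, $\partial_y\widetilde\Psi=0$ and $\partial_t\widetilde\Psi>0$. Hence the zero set of $\widetilde\Psi$ is locally the graph of a smooth function $t=T(y)$, and the values of $t$ that occur in this part of $S$ are critical values of $T$. By Sard's theorem they form a null set.

Countably many such neighborhoods cover $S$. So the interval $(-t_0,t_0)$ has measure zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
As $f'(0)=0$, the maximum principle shows that every solution to \eqref{eq:limit} is bounded in absolute value by $Be^{-\beta|x|}$ for some $B$. So, if $f\in\cU$ violates $(N_k)$, then, after adding trivial solutions, we see that $f\in\cZ_{k,B}$ for some $B$. By Lemma~\ref{lem:nowhere}, the union of these countably many sets is meager.
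\end{proof}

\begin{proof}[Proof of Theorem~\ref{m:thm}]
Statement $(i)$ is contained in Theorem~\ref{thm:convex}. Statement $(ii)$ follows from Theorem~\ref{thm:generic} and from Theorem~\ref{thm:general} with $m=\lceil k/2\rceil$ and $n=\lfloor k/2\rfloor$, after replacing $u_\eps$ by $-u_\eps$ and relabeling the peaks.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ampw} W. Ao, M. Musso, F. Pacard, J. Wei: Solutions without any symmetry for semilinear elliptic problems. J. Funct. Anal. 270 (2016), 884--956.

\bibitem{bl} A. Bahri, Y.Y. Li: On a min-max procedure for the existence of a positive solution for certain scalar field equations in $\rn$. Rev. Mat. Iberoamericana 6 (1990), 1--15.

\bibitem{bpw} T. Bartsch, A. Pistoia, T. Weth: $N$-vortex equilibria for ideal fluids in bounded planar domains and new nodal solutions of the sinh-Poisson and the Lane-Emden-Fowler equations. Comm. Math. Phys. 297 (2010), 653--686.

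\bibitem{bw} T. Bartsch, T. Weth: The effect of the domain's configuration space on the number of nodal solutions of singularly perturbed elliptic equations. Topol. Methods Nonlinear Anal. 26 (2005), 109--133.

\bibitem{bbk} Y. Baryshnikov, P. Bubenik, M. Kahle: Min-type Morse theory for configuration spaces of hard spheres. Int. Math. Res. Not. (2014), 2577--2592.

\bibitem{bb} D. Bezdek, K. Bezdek: Shortest billiard trajectories. Geom. Dedicata 141 (2009), 197--206.

\bibitem{css} M. Clapp, A. Salda\~na, A. Szulkin: Configuration spaces and multiple positive solutions to a singularly perturbed elliptic system. arXiv preprint, June 2023.

\bibitem{dp1} T. D'Aprile, A. Pistoia: Nodal solutions for some singularly perturbed Dirichlet problems. Trans. Amer. Math. Soc. 363 (2011), 3601--3620.

\bibitem{dp2} T. D'Aprile, A. Pistoia: Solutions with multiple alternate sign peaks along a boundary geodesic to a semilinear Dirichlet problem. Commun. Contemp. Math. 16 (2014).

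\bibitem{el} M.J. Esteban, P.-L. Lions: Existence and non-existence results for semilinear elliptic problems in unbounded domains. Proc. Roy. Soc. Edinburgh Sect. A 93 (1982), 1--14.

\bibitem{gnn} B. Gidas, W.-M. Ni, L. Nirenberg: Symmetry of positive solutions of nonlinear elliptic equations in $\r^n$. Adv. in Math. Suppl. Stud. 7A (1981), 369--402.

\bibitem{gw} C. Gui, J. Wei: Multiple interior peak solutions for some singularly perturbed Neumann problems. J. Differential Equations 158 (1999), 1--27.

\bibitem{ku} C. Kuhl: Equilibria for the $N$-vortex-problem in a general bounded domain. arXiv:1502.06225.

\bibitem{kw} M.K. Kwong: Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\r^n$. Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{mpw} M. Musso, F. Pacard, J. Wei: Finite-energy sign-changing solutions with dihedral symmetry for the stationary nonlinear Schr\"odinger equation. J. Eur. Math. Soc. 14 (2012), 1923--1953.

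\bibitem{nt} W.-M. Ni, I. Takagi: Locating the peaks of least-energy solutions to a semilinear Neumann problem. Duke Math. J. 70 (1993), 247--281.

\bibitem{nw} W.-M. Ni, J. Wei: On the location and profile of spike-layer solutions to singularly perturbed semilinear Dirichlet problems. Comm. Pure Appl. Math. 48 (1995), 731--768.

\bibitem{now} E.S. Noussair, J. Wei: On the effect of domain geometry on the existence of nodal solutions in singular perturbations problems. Indiana Univ. Math. J. 46 (1997), 1255--1271.

\end{thebibliography}

\end{document}
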